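\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\OG}{\mathcal{OG}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Construction}{Construction}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Four-Valent Oriented Graphs of Biquasiprimitive Type:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a connected $4$-valent graph with a half-arc-transitive group $G$ of automorphisms which is biquasiprimitive on vertices. Poznanovi\'c and Praeger proved that $G$ has a unique minimal normal subgroup $N$, that there are eight possibilities for its structure, and that each occurs infinitely often. We give a short elementary proof of the whole theorem. The restrictions on $N$ all follow from one observation: the stabilizer of the two parts of $\Gamma$ is the product of $N$ and an elementary abelian group of order $2$ or $4$. No structure theorem for permutation groups is needed. The eight infinite families come from two constructions, one for abelian $N$ and one for nonabelian $N$.
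\end{abstract}

\section{Introduction}

Throughout, groups and graphs are finite, and graphs are simple and undirected. Given $G\leq\Aut(\Gamma)$, we call the graph $\Gamma$ \textit{$G$-oriented} (or $G$-half-arc-transitive) when $G$ has one orbit on vertices, one orbit on edges, and two orbits on arcs. Choosing one of the arc-orbits then gives each edge a direction, and $G$ preserves these directions. We write $\OG(4)$ for the family of pairs $(\Gamma,G)$ in which $\Gamma$ is a connected $G$-oriented graph of valency $4$.

Al-bar, Al-kenani, Muthana, Praeger and Spiga \cite{AAMPS} showed that each member of $\OG(4)$ is a normal cover of a `basic' member, and they sorted the basic pairs into three types: quasiprimitive, biquasiprimitive and cycle type. The first type is described in \cite{AAMPS}; for the third, see \cite{PPcycle} and the references there. The second type, which is our subject, was described by Poznanovi\'c and Praeger \cite{PP}. Zhou \cite{Zhou} has since found pairs of this type in which $G$ is the full automorphism group of $\Gamma$.

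\bigskip

\noindent\textbf{Biquasiprimitive Basic Pairs.} A pair $(\Gamma,G)\in\OG(4)$ is \textit{basic of biquasiprimitive type} if each nontrivial normal subgroup of $G$ has at most two orbits on vertices, and some normal subgroup has exactly two, say $\Delta$ and $\Delta'$. By connectivity some edge joins $\Delta$ to $\Delta'$, and then by edge-transitivity every edge does. So $\{\Delta,\Delta'\}$ is the bipartition of $\Gamma$, and the setwise stabilizer $G^+$ of $\Delta$ has index $2$ in $G$. Our purpose is to give a simpler proof of the main theorem of \cite{PP}.

\begin{Theorem}[Poznanovi\'c and Praeger]\label{Main}
Let $(\Gamma,G)\in\OG(4)$ be basic of biquasiprimitive type. Then $G^+$ is the only intransitive subgroup of index $2$ in $G$, and $G$ has a unique minimal normal subgroup $N=\soc(G)$, which lies in $G^+$. We have $N\cong T^k$ for a finite simple group $T$, and exactly one of the following holds:
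\begin{enumerate}[(a)]
\item $T$ is abelian and $k\leq 2$;
\item $T$ is nonabelian, $k\in\{1,2,4\}$, and $N$ is the only minimal normal subgroup of $G^+$;
\item $T$ is nonabelian, $k=2\ell$ with $\ell\in\{1,2,4\}$, and $G^+$ has exactly two minimal normal subgroups; both are isomorphic to $T^\ell$, and their direct product is $N$.
\end{enumerate}
For each case, and each value of $k$ allowed in that case, there are infinitely many such pairs $(\Gamma,G)$.
\end{Theorem}

The only earlier proof that we know is the one in \cite{PP}. It obtains the uniqueness of $N$ from Praeger's structure theorems for quasiprimitive and biquasiprimitive groups \cite{P93,P03}. It then bounds $k$ by an analysis of bi-Cayley graphs when $T$ is abelian, and by a Frattini subgroup argument when $T$ is nonabelian. Finally it builds and verifies eight families of examples, one at a time.

We begin instead with the quotient. In Section~\ref{SecSocle} we show that if $N$ is any normal subgroup with two orbits, then $G^+=NE$ with $E\cong C_2$ or $C_2^2$. The uniqueness of the minimal normal subgroup and both bounds on $k$ follow from this in a few lines each. In Section~\ref{SecConstructions} we give the examples. The six nonabelian families are built from the same two permutations and are verified together. The proof uses only elementary group theory.

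Several ingredients are borrowed. The generation of a vertex stabilizer by a sequence of involutions is due to Maru\v{s}i\v{c} and Nedela \cite{MN}, and is used in \cite{AAMPS,PP}. In particular, it is shown in \cite{PP} that two consecutive involutions suffice to generate the group induced by $G^+$ on the simple factors of a nonabelian $N$. The idea of following a walk which is shifted by an element of the normal subgroup comes from Giudici and Xia \cite[Lemma 2.10]{GX}, who applied it to vertex-transitive normal subgroups; Proposition~\ref{supplement} is a two-orbit analogue of their lemma. Our abelian examples use the same groups as those in \cite{PP}, and coset graphs of subgroups of wreath products are also used there, with different generators.

\section{Preliminaries}

We write $V\Gamma$ for the vertex set of $\Gamma$. Groups act on the right, and $h^g=g^{-1}hg$. Both lemmas in this section are well known, and we prove them for completeness.

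\subsection{$G$-oriented Graphs}

Let $(\Gamma,G)\in\OG(4)$ and fix a $G$-invariant orientation, so that each vertex has two in-neighbours and two out-neighbours. An \textit{oriented $j$-arc} is a sequence $(v_0,\dots,v_j)$ of vertices, not necessarily distinct, in which each $v_{i+1}$ is an out-neighbour of $v_i$. There are $2^j|V\Gamma|$ of them.

Any vertex can be reached from any given vertex $v$ along such a sequence. Indeed no edge leaves the set of vertices reachable from $v$. As in-valency and out-valency agree, no edge enters this set either, so by connectivity it is $V\Gamma$. For the next lemma see also the proof of \cite[Lemma 6.2]{AAMPS}.

\begin{Lemma}\label{regular}
Let $(\Gamma,G)\in\OG(4)$. There is an integer $s\geq1$ such that, for $0\leq j\leq s$, the pointwise stabilizer in $G$ of each oriented $j$-arc has order $2^{s-j}$.
\end{Lemma}

\begin{proof}
As $G$ is finite, there is a largest $s\geq1$ for which $G$ is transitive on oriented $s$-arcs. An element fixing an oriented $s$-arc must fix both out-neighbours of its last vertex, since otherwise $G$ would be transitive on oriented $(s+1)$-arcs. By induction it fixes every vertex reachable from that last vertex, and so it is the identity. Hence $|G|=2^s|V\Gamma|$. The result follows because $G$ is transitive on the $2^j|V\Gamma|$ oriented $j$-arcs for each $j\leq s$.
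\end{proof}

\subsection{Products of Simple Groups}

The following generation criterion goes back in essence to Hall \cite{Hall}.

\begin{Lemma}\label{product}
Let $T$ be a nonabelian simple group, and let $M\leq T^k$ project onto $T$ in every coordinate. Suppose that, whenever $i\neq j$, some element of $M$ has $i$th and $j$th entries of different orders. Then $M=T^k$.
\end{Lemma}

\begin{proof}
We may assume that $k\geq2$. The kernels $M_1,\dots,M_k$ of the projections are maximal normal subgroups of $M$, and they are distinct by the condition on orders. Fix $i$. Each $M_j$ with $j\neq i$ projects onto $T$ in coordinate $i$, and since $T$ is perfect, so does the iterated commutator of these $k-1$ subgroups. This commutator is trivial in all other coordinates, so $M$ contains the $i$th factor of $T^k$.
\end{proof}

\section{Biquasiprimitive Basic Pairs: the quotient and the socle}\label{SecSocle}

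The key step does not require the pair to be basic. As in the introduction, the orbits of a normal subgroup with exactly two orbits form the bipartition of $\Gamma$, so $G^+$ is defined.

\begin{Proposition}\label{supplement}
Let $(\Gamma,G)\in\OG(4)$, and let $N$ be a normal subgroup of $G$ with exactly two orbits on $V\Gamma$. Then $G^+=NE$ for a subgroup $E$ isomorphic to $C_2$ or $C_2^2$. In particular $|G:N|$ divides $8$.
\end{Proposition}

\begin{proof}
Let $s$ be as in Lemma~\ref{regular} and take an oriented $2$-arc $(v_0,v_1,v_2)$. Since $N$ is transitive on each part, $G^+=NG_{v_0}$. If $s=1$ we take $E=G_{v_0}$, so assume that $s\geq2$.

The vertices $v_0$ and $v_2$ lie in the same part, so $v_0^t=v_2$ for some $t\in N$. The rule $v_{i+2}=v_i^t$ extends $(v_0,v_1,v_2)$ to a sequence $(v_i)_{i\in\mathbb Z}$ in which each $v_{i+1}$ is an out-neighbour of $v_i$. By Lemma~\ref{regular}, a unique non-identity element $h_i$ fixes the oriented $(s-1)$-arc $(v_{i-s+1},\dots,v_i)$; it is an involution, and it moves $v_{i+1}$. Uniqueness gives
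\begin{equation}\label{shift}
h_{i+2}=h_i^t\in Nh_i .
\end{equation}
For $0\leq i<s$, the element $h_i$ lies in $G_{v_0,\dots,v_i}$ but not in its index $2$ subgroup $G_{v_0,\dots,v_{i+1}}$. As $G_{v_0,\dots,v_s}=1$, it follows that $G_{v_0}=\langle h_0,\dots,h_{s-1}\rangle$. Hence by \eqref{shift} we have $G^+=NE$, where $E=\langle h_0,h_1\rangle$. Finally, $E$ fixes the oriented $(s-2)$-arc $(v_{2-s},\dots,v_0)$, so its order divides $4$. Being generated by involutions, it is $C_2$ or $C_2^2$.
\end{proof}

For the rest of this section $(\Gamma,G)$ is basic of biquasiprimitive type, and $N$ is a minimal normal subgroup of $G$ contained in $G^+$. Then $N\cong T^k$ for a simple group $T$. The orbits of $N$ are $\Delta$ and $\Delta'$, so $G^+=NE$ as in Proposition~\ref{supplement}.

\begin{Lemma}\label{unique}
The group $N$ is the only minimal normal subgroup of $G$, and $G^+$ is the only intransitive subgroup of index $2$.
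\end{Lemma}

\begin{proof}
Any other minimal normal subgroup would map isomorphically onto a minimal normal subgroup of the $2$-group $G/N$, and so would have order $2$. Since $|V\Gamma|\geq5$, it would have more than two orbits, a contradiction. An intransitive subgroup of index $2$ is nontrivial and normal, so it contains $N$. Its orbits are therefore $\Delta$ and $\Delta'$, and it equals $G^+$.
\end{proof}

\begin{Lemma}\label{abelian}
If $T$ is abelian then $k\leq2$.
\end{Lemma}

\begin{proof}
View $N$ as a vector space over $\mathbb F_p$, where $p=|T|$. The elements of $E$ act as commuting linear maps with square $1$. Their eigenvalues are $\pm1$, so they have a common eigenvector $w\in N$. Then $\langle w\rangle$ is normal in $NE=G^+$. For $g\in G\setminus G^+$, the subgroup $\langle w,w^g\rangle$ is therefore normal in $G$, and so equals $N$.
\end{proof}

\begin{Lemma}\label{nonabelian}
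If $T$ is nonabelian then $G^+$ has one or two orbits on the simple factors of $N$, and accordingly case (b) or case (c) of Theorem~\ref{Main} holds.
\end{Lemma}

\begin{proof}
Since $G$ is transitive on the $k$ factors, its index $2$ subgroup $G^+$ has one orbit, or two orbits of equal length. These are also the orbits of $E$, because $N$ normalizes each factor. Hence their length is $1$, $2$ or $4$.

The normal subgroup $C_G(N)$ does not contain $N$, so it is trivial by Lemma~\ref{unique}. Thus each minimal normal subgroup of $G^+$ meets $N$ nontrivially, and so lies in $N$. Every normal subgroup of $N$ is a product of some of the simple factors. Therefore the minimal normal subgroups of $G^+$ are precisely the products over the individual $G^+$-orbits.
\end{proof}

Cases (a)--(c) are mutually exclusive, so Lemmas~\ref{unique}--\ref{nonabelian} prove all of Theorem~\ref{Main} except its last sentence.

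\section{Constructing Biquasiprimitive Pairs}\label{SecConstructions}

We first reduce the construction of a pair to the choice of two group elements, and then make this choice in each case.

\subsection{A Method for Constructing Pairs}

For a subgroup $S$ of a group $G$ and an element $g\in G\setminus S$, the \textit{coset graph} $\Cos(G,S,g)$ has the right cosets of $S$ as its vertices, and the pairs $\{Sw,Sgw\}$ with $w\in G$ as its edges. The group $G$ acts on it by right multiplication. The next lemma is a convenient form of the usual criterion for such a graph to be $G$-oriented (see \cite[Section 5]{AAMPS}).

\begin{Lemma}\label{coset}
Let $G=\langle h,g\rangle$ be a group which is not dihedral, where $h$ is an involution. Let $S=\langle h\rangle$, or let $S=\langle h,h^g\rangle$ where $h$ and $h^g$ commute. Suppose that $G$ has a unique minimal normal subgroup $N$, that $N$ is not a $2$-group, and that $|G:NS|=2$. Then $(\Cos(G,S,g),G)$ lies in $\OG(4)$ and is basic of biquasiprimitive type, with $G^+=NS$.
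\end{Lemma}

\begin{proof}
The group $S$ has order $2$ or $4$, so it does not contain $N$. Hence it contains no nontrivial normal subgroup of $G$, and $G$ acts faithfully on its cosets. In particular $S$ is not normal in $G=\langle S,g\rangle$, so $S^g\neq S$. Thus $|S:S\cap S^g|=2$, because $h^g\in S\cap S^g$ when $|S|=4$.

Consider the digraph with arcs $(Sw,Sgw)$ for $w\in G$. It is connected since $G=\langle S,g\rangle$, and $G$ is transitive on its vertices and on its arcs. Its out-valency, and hence its in-valency, is $|S:S\cap S^g|=2$. If the reverse of one arc were an arc, the same would hold for all arcs. Then $G$ would act faithfully and arc-transitively on an undirected cycle, and would be dihedral. So the underlying graph $\Cos(G,S,g)$ is $4$-valent and $G$-oriented.

Finally, $N$ has $|G:NS|=2$ orbits, each with setwise stabilizer $NS$, and every nontrivial normal subgroup of $G$ contains $N$.
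\end{proof}

\subsection{Constructing Examples}

We start with the abelian case.

\begin{Construction}\label{ConAbelian}
Let $p$ be an odd prime and let $F=\mathbb F_p(i)$, where $i^2=-1$. Define permutations of the field $F$ by $h:z\mapsto1-z$ and $g:z\mapsto iz$. Put $G=\langle h,g\rangle$, $S=\langle h\rangle$ and $\Gamma=\Cos(G,S,g)$.
\end{Construction}

\begin{Lemma}\label{ExAbelian}
The pair $(\Gamma,G)$ of Construction~\ref{ConAbelian} lies in $\OG(4)$ and is basic of biquasiprimitive type. It satisfies case (a) of Theorem~\ref{Main}, with $k=1$ if $p\equiv1\pmod 4$ and $k=2$ if $p\equiv3\pmod 4$.
\end{Lemma}

\begin{proof}
For the stated value of $k$ we have $|F|=p^k$. The element $g^2h$ is translation by $1$, and its conjugate by $g$ is translation by $i$. Hence $G=N\rtimes\langle g\rangle$, where $N\cong C_p^k$ is the group of all translations. The only additive subgroups of $F$ closed under multiplication by $i$ are $0$ and $F$, so $N$ is a minimal normal subgroup. It is the only one because $C_G(N)=N$. As $G/N\cong C_4$, the group $G$ is not dihedral, and $NS=N\langle g^2\rangle$ has index $2$. Now apply Lemma~\ref{coset}.
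\end{proof}

For the nonabelian cases, let $n\geq10$ be even and let $T=\Alt(n)$. We use the following two odd permutations and their squares:
\[
a=(1\;3\;2\;5),\qquad b=(1\;2\;\dots\;n),\qquad x=a^2=(1\;2)(3\;5),\qquad y=b^2 .
\]
The orders of $x$ and $y$ are $2$ and $n/2$, so they differ. Moreover
\begin{equation}\label{gen}
T=\langle x,y\rangle .
\end{equation}
Indeed $x^{y^2}=(5\;6)(7\;9)$, so $(xx^{y^2})^2$ is a $3$-cycle on $\{3,5,6\}$. Its conjugates under $\langle y\rangle$ are $3$-cycles on the sets $\{2j+3,2j+5,2j+6\}$, read modulo $n$. These sets cover all $n$ points, and each meets the next. Now \eqref{gen} follows, since the alternating groups on two overlapping sets of size at least $3$ generate the alternating group on their union.

\begin{Construction}\label{ConNonabelian}
Choose a row of Table~\ref{TabGen}, and let $G=\langle h,g\rangle\leq\Sym(n)\wr\Sym(k)$. Put $S=\langle h\rangle$ if $k\leq2$ and $S=\langle h,h^g\rangle$ if $k\geq4$, and let $\Gamma=\Cos(G,S,g)$.
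\end{Construction}

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
Row & Case & $k$ & $h$ & $g$\\
\hline
1 & (b) & 1 & $x$ & $b$\\
2 & (b) & 2 & $(12)$ & $(a,b)$\\
3 & (b) & 4 & $(12)(34)$ & $(a,a,b,b)\,(23)$\\
4 & (c) & 2 & $(x,1)$ & $(y,1)\,(12)$\\
5 & (c) & 4 & $(23)$ & $(x,1,1,y)\,(12)(34)$\\
6 & (c) & 8 & $(12)(34)(56)(78)$ & $(x,x,y,y,1,1,1,1)\,(23)(45)(67)(81)$\\
\hline
\end{tabular}
\caption{Generators for Construction~\ref{ConNonabelian}. Tuples lie in $\Sym(n)^k$, and cycles permute the $k$ coordinates.}\label{TabGen}

\bigskip

\begin{tabular}{llll}
\hline
Row & $g^2$ & $h^g$ & $S$-orbits on coordinates\\
\hline
1 & $y$ & $x^b$ & $\{1\}$\\
2 & $(x,y)$ & $(a^{-1}b,b^{-1}a)\,(12)$ & $\{1,2\}$\\
3 & $(x,ab,ba,y)$ & $(13)(24)$ & $\{1,2,3,4\}$\\
4 & $(y,y)$ & $(1,x^y)$ & $\{1\},\{2\}$\\
5 & $(x,x,y,y)$ & $(14)$ & $\{1,4\},\{2,3\}$\\
6 & $(x,xy,yx,y,y,1,1,x)$ & $(16)(25)(38)(47)$ & $\{1,2,5,6\},\{3,4,7,8\}$\\
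\hline
\end{tabular}
\caption{Data derived from Table~\ref{TabGen}.}\label{TabData}
\end{table}

Table~\ref{TabData} can be read off from Table~\ref{TabGen}. In each row $g=(c_1,\dots,c_k)\tau$ with $\tau^2=1$, so the $i$th entry of $g^2$ is $c_ic_{i^\tau}$. When $k\geq4$ the entries $c_i$ are constant on the cycles of $h$, so $h^g=h^\tau$. In these rows $hh^g$ is the involution $(14)(23)$ or $(15)(26)(37)(48)$, and so $h$ and $h^g$ commute.

\begin{Lemma}\label{ExNonabelian}
Each pair $(\Gamma,G)$ of Construction~\ref{ConNonabelian} lies in $\OG(4)$ and is basic of biquasiprimitive type, with $\soc(G)=T^k$. It satisfies the case of Theorem~\ref{Main} listed in its row.
\end{Lemma}

\begin{proof}
Let $N=T^k$ and $M=G\cap N$. In every row $M$ is normal in $G$ and contains $g^2$, and $G$ is transitive on the coordinates. We first show that $M=N$, using Lemma~\ref{product}.

Both $x$ and $y$ occur as first entries of elements of $M$. In rows 1 and 4 take $h$ and $g^2$. In the other rows $S\leq\Sym(k)$, and we take $g^2$ and a suitable $S$-conjugate of $g^2$. By \eqref{gen}, $M$ projects onto $T$ in the first coordinate, and hence by transitivity in every coordinate.

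Write $i\sim j$ if the $i$th and $j$th entries of each element of $M$ have equal orders. This is a $G$-invariant equivalence relation. We need it to be equality, and by transitivity it is enough to find one class of size $1$. There is nothing to prove for $k=1$.
\begin{itemize}
\item If $k=2$ then $M$ contains $(x,y)$ or $(x,1)$, so $1\not\sim2$.
\item If $k=4$ then $g^2$ shows that $1\not\sim4$. The group induced on the coordinates is $\langle(12)(34),(23)\rangle$, which contains $(14)$. So $1\sim j$ with $j\in\{2,3\}$ would give $4\sim j$, and hence $1\sim4$. Thus $\{1\}$ is a class.
\item If $k=8$ then $g^2$ has trivial entries only in coordinates $6$ and $7$, so the class of $6$ lies in $\{6,7\}$. Applying $h$ to $6\sim7$ would give $5\sim8$, whereas these entries of $g^2$ are $y$ and $x$. Thus $\{6\}$ is a class.
\end{itemize}
Hence $N\leq G$. Since $G$ is transitive on the simple factors of $N$ and $C_G(N)=1$, the group $N$ is the unique minimal normal subgroup of $G$. Also $G$ is insoluble, so it is not dihedral.

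In every row $NS=N\langle h,h^g\rangle$, because $h^g\in Nh$ when $k\leq2$. As $g^2\in N$, it follows that $g$ normalizes $NS$ and that $|G:NS|\leq2$. In rows 1--3 the entries of $g$ are odd permutations, while those of elements of $NS$ are even. In rows 4--6 the group $NS$ is intransitive on the coordinates. So $|G:NS|=2$ in all rows, and Lemma~\ref{coset} applies, with $G^+=NS$. By Lemma~\ref{nonabelian} and the last column of Table~\ref{TabData}, rows 1--3 give case (b) and rows 4--6 give case (c).
\end{proof}

There are infinitely many primes in each of the classes $1$ and $3$ modulo $4$, and in each family $|V\Gamma|\geq|N|/4$ tends to infinity with $p$ or $n$. Lemmas~\ref{ExAbelian} and~\ref{ExNonabelian} therefore supply all eight infinite families, and the proof of Theorem~\ref{Main} is complete.

\begin{remark}
The 2019 preprint of \cite{PP} ends by asking which nonabelian simple groups $T$ can occur in Theorem~\ref{Main}. All of them do, in case (c) and for each $k\in\{2,4,8\}$. Indeed rows 4--6 define subgroups of $T\wr\Sym(k)$, and for these rows we used only that $T=\langle x,y\rangle$, where $x$ is an involution and $y$ has order greater than $2$. By a theorem of King \cite{King}, every nonabelian finite simple group is generated by an involution $x$ and an element $y$ of prime order. This prime is odd, since $T$ is not dihedral. King's theorem depends on the classification of finite simple groups, and it plays no part in our proof of Theorem~\ref{Main}.
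\end{remark}

\end{document}
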